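\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\overline\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}

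\title[Large deviations for a one-dimensional Boltzmann gas]{Matching large deviation bounds for a one-dimensional Boltzmann gas via Lyapunov control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the full large deviation principle for a gas on the circle whose particles have finitely many velocities and collide at random within a vanishing distance. The kinetic limit is the spatially inhomogeneous discrete Boltzmann equation. Rezakhanlou (1998) proved the upper bound, proved the lower bound on a restricted class of paths, and conjectured that the restriction is unnecessary. We confirm this for initial densities bounded away from zero and infinity, and show that it can fail for densities that vanish. The result covers the collision flux, holds for every vanishing interaction range, and does not require detailed balance.

The proof uses the entropy as a Lyapunov function, whose growth along any path is bounded by the action through Young's inequality. This limits the number of very short free flights. A convex combination with a freely transported majorant then allows every path of finite rate to be smoothed at vanishing extra cost.

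We give two applications: the large deviation principle for the empirical measure alone, and an exact entropy balance for reversible models.

\smallskip
\noindent\textbf{Keywords}\emph{: large deviations, discrete Boltzmann equation, kinetic limit, Lyapunov function, collision flux}
\end{abstract}
\maketitle

\section{Introduction}

In this work we determine the large deviations of a particle system around the discrete Boltzmann equation on the circle $\T=\R/\mathbb Z$. Let $A$ be a finite set of labels with velocities $v_c\in\R$, $c\in A$. Let $R\subseteq A^4$ be a set of collision types $r=(a,b,a',b')$, where $a,b$ are the incoming and $a',b'$ the outgoing labels. The equation is
\begin{equation}\label{eq:DBE}
\partial_tf_c+v_c\partial_xf_c=\sum_{r\in R}\gamma_r(c)K_rf_af_b,
\qquad \gamma_r(c):=\one_{a'=c}+\one_{b'=c}-\one_{a=c}-\one_{b=c}.
\end{equation}
It is the limit of $N$ particles that move freely and collide at random when they are close \cite{RT97}. Suppose that the particles start independently with density $m$. The probability that they follow another path $f$, with collisions of type $r$ occurring at density $q_r(t,x)$, is expected to decay like $e^{-NI(f,q)}$, where
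\begin{equation}\label{eq:I}
I(f,q)=H(f(0)\,|\,m)+\sum_{r\in R}\int_0^T\!\!\int_\T\Big(q_r\log\frac{q_r}{K_rf_af_b}-q_r+K_rf_af_b\Big)\,dx\,dt
\end{equation}
and $H$ is the relative entropy.

For the empirical measure, Rezakhanlou \cite{Re98} proved the corresponding upper bound. His lower bound for an open set involves only those of its paths that lie in a more regular subclass, and he conjectured that it holds without this restriction. The result is sometimes quoted as a complete large deviation principle; for an account of the restriction and of the conjecture, see \cite[Section 1.3]{He23}. Theorem \ref{thm:ldp} removes the restriction.

\textbf{Main ideas.}
If $f$ is continuous and positive and $q$ is continuous, the lower bound follows by tilting the dynamics. The difficulty is to approximate an arbitrary pair of finite rate by such pairs without raising the rate. After averaging over space-time cells of size $\eta$, Jensen's inequality compares the averaged flux with the average of $f_af_b$. The new rate, however, contains the product of the averages of $f_a$ and $f_b$, which can be much smaller.

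We borrow a strategy from Della Corte and Kraaij \cite{DCK24}. In place of an a-priori regularity analysis, they use a Lyapunov function whose increase along every curve is bounded by the action, as a consequence of Young's inequality. They then correct the test functions of a Hamilton--Jacobi equation by a convex combination with a small weight. We apply this to the infinite-dimensional action in \eqref{eq:I}, and take the convex combination on the side of the curves. There are three steps.
\begin{enumerate}[(a)]
\item\,[Proposition \ref{prop:lyap}] An entropy $\Upsilon$ satisfies
\[
\Upsilon(f(t))-\Upsilon(f(0))\le J(f,q)+C_\Upsilon,
\]
where $J$ is the dynamical part of \eqref{eq:I}. No equilibrium and no regularity of $f$ are needed.
\item\,[Proposition \ref{prop:short}, Lemma \ref{lem:bad}] As a result, free flights of duration $O(\eta)$, together with the ends of longer flights, contribute at most $C/\log(1/\eta)$ to the integral of $f_af_b$. For suitably shaped cells, only this contribution can make the product of the averages too small. The flux in the cells where that happens is $o(1/\log\log(1/\eta))$.
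\item\,[Theorem \ref{thm:approx}] We replace $f$ by $(1-\eps)f+\eps\sigma$, where $\sigma$ is freely transported and dominates a multiple of $f$. We have no bound on the entropy of $\sigma$, but that of its average is $O(\log(1/\eta))$. Hence the weight $\eps=(\log(1/\eta))^{-2}$ has vanishing initial cost. It caps the extra cost of a collision at $O(\log\log(1/\eta))$, which is what (b) can absorb.
\end{enumerate}

\textit{Application 1:} Contracting over the flux gives matching bounds for the empirical measure, with the rate function in the variational form used in \cite{Re98}.

\textit{Application 2:} For reversible models, the matching bounds give an exact entropy balance along all paths with integrable flux. In particular, the $H$-theorem holds with equality for initial data of finite entropy.

\textbf{Discussion and relation to previous works.}
Restricted lower bounds are common in kinetic theory. For spatially homogeneous models the upper bound goes back to L\'eonard \cite{Le95}. The lower bounds of \cite{BBBO21,He23,BBBC24} concern fluxes with a finite second moment and some special solutions; the obstacle there is that velocities are unbounded. The short-time result of \cite{BGSS23} for hard spheres also has a restricted lower bound. For mean-field systems with finitely many states, matching bounds for the flux are proved in \cite{PR19,Kr21}. In the present model the obstacle is that collisions are local in space, so that the rate involves products of densities that are merely integrable.

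The closest work is \cite{Re98}, where the interaction range is of order $1/N$. Besides completing the lower bound, we include the flux, allow any vanishing range, and assume no Maxwellian equilibrium. We therefore prove the upper bound as well, and use no theorem of \cite{RT97,Re98}.

Several tools are classical. Freely transported majorants, the bilinear estimate \eqref{eq:bilinear} and the uniqueness argument of Appendix \ref{app:unique} are due to Tartar. The use of entropy to make local mass small is due to Crandall and Tartar; see \cite{Ta08} for all of these. Lemma \ref{lem:bony} is Bony's estimate \cite{Bo87}, and integrals along characteristics as in Lemma \ref{lem:cross} were estimated by Beale \cite{Be86}. Entropy and collision bounds, and the replacement of $f_af_b$ by a smoothed product, are also central in \cite{RT97,Re98}. Our version of the replacement, Lemma \ref{lem:replace}, is a form of the div--curl lemma. The scheme of tilting and approximating is that of \cite{KOV89}. The main new point is the balance between (b) and (c).

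\textbf{Organization of the work.}
Section \ref{sec:setting} contains the definitions, Section \ref{sec:results} the main results, and Section \ref{sec:appl} the applications. The remaining sections contain the proofs. We establish the Lyapunov inequality in Section \ref{sec:lyap}, the bound on short flights in Section \ref{sec:local}, and the approximation theorem in Section \ref{sec:approx}. Section \ref{sec:limits} identifies limits of particle trajectories, and Section \ref{sec:ldp} proves the large deviation principle.

\section{General setting and main definitions}\label{sec:setting}

\subsection{Preliminaries}

Fix $T>0$ and assume $R\neq\emptyset$. Whenever a type $r$ appears, $a,b,a',b'$ denote its components. We set
\[
n:=|A|,\qquad \bar v:=\max_{c,d\in A}|v_c-v_d|,\qquad E:=[0,T]\times\T\times R .
\]
The symbol $\iint$ without a domain denotes integration over $[0,T]\times\T$.

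We write $\cM$ and $\cP$ for finite non-negative measures and probability measures, with the weak topology. Finite sets carry counting measure, and absolutely continuous measures are identified with their densities. Our state space is
\[
\cX:=D([0,T];\cP(\T\times A))\times\cM(E),
\]
with the Skorokhod topology on the first factor.

For $q,w\ge0$ let $\ell(q|w):=q\log(q/w)-q+w$, with $\ell(0|w)=w$, and $\ell(q|0)=\infty$ for $q>0$. This function is non-negative, jointly convex and lower semi-continuous. It satisfies Young's inequality
\begin{equation}\label{eq:young}
qs\le\ell(q|w)+w(e^s-1),\qquad s\in\R,
\end{equation}
with equality if $q=we^s$. For $Q,W\in\cM(E)$ set $\Ent(Q|W):=\int\ell(\frac{dQ}{dW}|1)\,dW$ if $Q\ll W$, and $\Ent(Q|W):=\infty$ otherwise. We use the standard formulas
\begin{equation}\label{eq:var}
\Ent(Q|W)=\sup_\psi\big\{\ip Q\psi-\ip W{e^\psi-1}\big\},\quad
H(\mu|m)=\sup_\phi\big\{\ip\mu\phi-\log\ip m{e^\phi}\big\},
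\end{equation}
where the suprema run over continuous functions.

A \emph{$c$-characteristic} is a line $t\mapsto(t,y+v_ct)$ in $\R\times\T$. For a function $\phi$ on $\T\times A$ we write $\hat\phi_c(t,x):=\phi_c(x-v_ct)$. If $v_a\ne v_b$ and $U$ is a time interval, integrating first along $a$-characteristics gives
\begin{equation}\label{eq:bilinear}
\int_U\int_\T|\hat\phi_a\hat\psi_b|\,dx\,dt\le\big(|U|+|v_a-v_b|^{-1}\big)\|\phi_a\|_1\|\psi_b\|_1 .
\end{equation}

Dominated convergence is used in its generalized form: if $u_k\to u$ almost everywhere, $|u_k|\le U_k$, and $U_k$ converges in $L^1$, then $u_k\to u$ in $L^1$.

\subsection{The particle system}

Let $V_N$ be a bounded probability density on $\T$ that vanishes outside $[-h_N,h_N]$. Let $K_r>0$ for $r\in R$, and let $m$ be a probability density on $\T\times A$.

\begin{definition}
An $N$-particle \emph{trajectory} consists of right-continuous paths $(x_i(t),c_i(t))\in\T\times A$, $1\le i\le N$, and finitely many collisions at distinct times in $(0,T]$. The positions are continuous and satisfy $\dot x_i=v_{c_i}$. A collision involves an ordered pair $i\ne j$ at distance at most $h_N$ and a type $r$, and changes $(c_i,c_j)$ from $(a,b)$ to $(a',b')$. The labels do not change otherwise.
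\end{definition}

Under the law $\PP_N$, the initial states are independent with density $m$, and each ordered pair $(i,j)$ with labels $(a,b)$ has a collision of type $r$ at rate
\begin{equation}\label{eq:rates}
N^{-1}K_rV_N(x_i-x_j).
\end{equation}
Up to constants that can be absorbed in $K$ and $V$, the model of \cite{RT97,Re98} is the case $V_N(x)=NV(Nx)$.

The \emph{empirical measure} and the \emph{flux} of a trajectory are
\[
\pi^N_t:=\frac1N\sum_i\delta_{(x_i(t),c_i(t))},\qquad
Q^N:=\frac1N\sum_{\text{collisions }(t,i,j,r)}\delta_{(t,x_i(t),r)} .
\]
Its \emph{encounter measure} $\Lambda^N\in\cM(E)$ is given by
\[
\ip{\Lambda^N}\psi:=\sum_r\int_0^T\frac1{N^2}\sum_{i\ne j}\one_{c_i=a,\,c_j=b}\,V_N(x_i-x_j)\,\psi_r(t,x_i)\,dt .
\]
Under $\PP_N$, the compensator of $Q^N$ is $K\Lambda^N$.

\subsection{Admissible pairs and their action}

For $q\in L^1(E)$ and $G=(G_c)_{c\in A}$ set
\[
(\Gamma q)_c:=\sum_r\gamma_r(c)q_r,\quad \bn_rG:=G_{a'}+G_{b'}-G_a-G_b,\quad (DG)_c:=\partial_tG_c+v_c\partial_xG_c .
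\]

\begin{definition}
A pair $(f,q)$ is \emph{admissible} if $q\in L^1(E)$ is non-negative, each $f(t)$ is a probability density on $\T\times A$, and for all $c$ and $t$ and almost every $y$,
\begin{equation}\label{eq:duhamel}
f_c(t,y+v_ct)=f_c(0,y)+\int_0^t(\Gamma q)_c(s,y+v_cs)\,ds .
\end{equation}
It is \emph{regular} if, in addition, $f$ and $q$ are continuous and $f>0$.
\end{definition}

We always take the version of $f_c$ that is absolutely continuous along almost every $c$-characteristic. By \eqref{eq:duhamel}, $f\in C([0,T];L^1)$, and for $G$ of class $C^1$,
\begin{equation}\label{eq:weak}
\ip{f(t)}{G(t)}-\ip{f(s)}{G(s)}-\int_s^t\ip f{DG}\,du=\sum_r\int_s^t\!\!\int_\T q_r\bn_rG\,dx\,du .
\end{equation}
Conversely, for weakly continuous $f$, the identity \eqref{eq:weak} with $(s,t)=(0,T)$ implies \eqref{eq:duhamel}, as one sees by testing with $G=\chi(t)\hat\phi$.

We extend admissible pairs to all $t\in\R$ by setting $q=0$ outside $[0,T]$ and keeping \eqref{eq:duhamel}. Then $f\le\hat F$ on $\R\times\T$, where the \emph{majorant}
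\begin{equation}\label{eq:majorant}
F_c(y):=1+f_c(0,y)+\int_0^T|(\Gamma q)_c|(s,y+v_cs)\,ds
\end{equation}
is integrable.

\begin{definition}
For an admissible pair set
\[
J(f,q):=\sum_r\iint\ell(q_r\,|\,K_rf_af_b),\qquad I(f,q):=H(f(0)|m)+J(f,q).
\]
On the rest of $\cX$ set $I:=\infty$. We write $\Lambda^f$ for the measure on $E$ with density $\Lambda^f_r=f_af_b$.
\end{definition}

\section{Assumptions and main results}\label{sec:results}

\subsection{Assumptions on the model}

The following two assumptions are in force from now on.

\begin{assumption}\label{ass:coll}
Every $r\in R$ satisfies:
\begin{enumerate}[(a)]
\item $v_a\ne v_b$;
\item $v_a+v_b=v_{a'}+v_{b'}$.
\end{enumerate}
\end{assumption}

In particular, the sets $\{v_a,v_b\}$ and $\{v_{a'},v_{b'}\}$ are either equal or disjoint.

\begin{assumption}\label{ass:init}
We have $h_N\to0$, and $\log m$ is bounded.
\end{assumption}

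\subsection{Main results: matching bounds}

\begin{theorem}[Large deviation principle]\label{thm:ldp}
Let Assumptions \ref{ass:coll} and \ref{ass:init} hold. Then $I$ has compact sublevel sets in $\cX$. For all closed $\mathcal C\subseteq\cX$ and all open $\mathcal O\subseteq\cX$,
\begin{align*}
\limsup_{N\to\infty}\frac1N\log\PP_N\big((\pi^N,Q^N)\in\mathcal C\big)&\le-\inf_{\mathcal C}I,\\
\liminf_{N\to\infty}\frac1N\log\PP_N\big((\pi^N,Q^N)\in\mathcal O\big)&\ge-\inf_{\mathcal O}I .
\end{align*}
\end{theorem}

The unrestricted lower bound rests on the following analytic statement.

\begin{theorem}[Approximation by regular pairs]\label{thm:approx}
Let Assumptions \ref{ass:coll} and \ref{ass:init} hold, and let $I(f,q)<\infty$. There are regular pairs $(g_\eta,p_\eta)$ such that, as $\eta\downarrow0$,
\[
\sup_{t\le T}\|g_\eta(t)-f(t)\|_1\to0,\qquad\|p_\eta-q\|_1\to0,\qquad I(g_\eta,p_\eta)\to I(f,q).
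\]
\end{theorem}

\begin{remark}
The lower bound can fail if $m$ vanishes, even for reversible models. Let $A=\{-2,\dots,3\}$ and $v_c=c$. Let $R$ consist of the types
\[
(3,0,1,2),\qquad(1,0,3,-2),\qquad(2,0,3,-1)
\]
and all types obtained from them by reversal and by exchanging the two incoming or the two outgoing labels. Take $K=1$, and let $m$ be uniform on $\T\times\{0\}$. Then no collision ever occurs.

Now fix $0<s<1/(7T)$. Give the three displayed types the constant fluxes $3s,2s,2s$, and all other types the flux $0$. The resulting path from $m$ is
\[
f_1=f_2=f_3=st,\qquad f_{-1}=f_{-2}=2st,\qquad f_0=1-7st .
\]
Its rate is finite, because $\log t$ is integrable at $0$.
\end{remark}

\section{Two applications}\label{sec:appl}

\subsection{The empirical measure alone}

Let $f$ be a weakly continuous path of probability densities such that $f_af_b$ is integrable for every $r\in R$. For $G\in\mathcal G:=C^1([0,T]\times\T)^A$ let $\lambda_f(G)$ be the left-hand side of \eqref{eq:weak} with $(s,t)=(0,T)$. Set
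\[
\mathcal I(f):=H(f(0)|m)+\sup_{G\in\mathcal G}\Big\{\lambda_f(G)-\sum_r\iint K_rf_af_b\big(e^{\bn_rG}-1\big)\Big\},
\]
and set $\mathcal I:=\infty$ on all other paths.

\begin{corollary}
Under $\PP_N$, the sequence $\pi^N$ satisfies the large deviation principle in $D([0,T];\cP(\T\times A))$ with good rate function $\mathcal I$.
\end{corollary}

\begin{proof}
By the contraction principle it suffices to show that $\mathcal I(f)=\inf_qI(f,q)$. For admissible pairs $f_af_b$ is integrable, by \eqref{eq:bilinear} and \eqref{eq:majorant}. We may therefore assume that $f$ is as above. For $\lambda\in\mathcal G^*$ let
\[
\Psi(\lambda):=\inf\big\{\Ent(Q|K\Lambda^f):\ \ip Q{\bn G}=\lambda(G)\text{ for all }G\in\mathcal G\big\}.
\]
The function $\Ent(\cdot|K\Lambda^f)$ is convex and, by \eqref{eq:var}, has compact sublevel sets. Hence $\Psi$ is convex and weak* lower semi-continuous. By \eqref{eq:young} and its equality case, $\Psi^*(G)=\ip{K\Lambda^f}{e^{\bn G}-1}$. The claim is the Fenchel--Moreau identity $\Psi(\lambda_f)=\Psi^{**}(\lambda_f)$.
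\end{proof}

\subsection{The entropy balance}

The idea of deriving an entropy identity from matching bounds and microscopic reversibility is taken from \cite{GH23}. Write $\bar r:=(a',b',a,b)$.

\begin{corollary}
Suppose that there is a positive probability vector $(M_c)_{c\in A}$ such that $\bar r\in R$ and $K_rM_aM_b=K_{\bar r}M_{a'}M_{b'}$ for all $r\in R$. Then every admissible pair satisfies the following identity in $[0,\infty]$:
\[
H(f(0)|M)+\sum_r\iint\ell(q_r|K_rf_af_b)=H(f(T)|M)+\sum_r\iint\ell(q_r|K_{\bar r}f_{a'}f_{b'}).
\]
\end{corollary}

For $q_r=K_rf_af_b$ this is the $H$-theorem for \eqref{eq:DBE}, with equality.

\begin{proof}
Take $m=M$. A trajectory is determined by its initial state and its collisions $(t_k,i_k,j_k,r_k)$. With respect to Lebesgue and counting measure on these data, $\PP_N$ has density
\[
e^{-N\ip{\Lambda^N}K}\prod_iM_{c_i(0)}\prod_kN^{-1}K_{r_k}V_N\big(x_{i_k}(t_k)-x_{j_k}(t_k)\big).
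\]
Time reversal preserves the reference measure, since for given labels and collisions the final positions are translates of the initial ones. By hypothesis,
\[
\prod_iM_{c_i(0)}\prod_kK_{r_k}=\prod_iM_{c_i(T)}\prod_kK_{\bar r_k}.
\]
So the reversed process is the particle system with velocities $-v_c$, to which Theorem \ref{thm:ldp} also applies.

Time reversal on $\cX$ is a bijection between the admissible pairs of the two systems, and it is continuous at these pairs. This suffices for the contraction principle \cite[Theorem 4.2.1 and the remarks after it]{DZ98}. By uniqueness of rate functions, $I(f,q)$ equals the rate of the reversed pair, which is the right-hand side.
\end{proof}

\section{The entropy as a Lyapunov function}\label{sec:lyap}

For a probability density $u$ on $\T\times A$ set
\[
\Upsilon(u):=\frac12\sum_c\int_\T\big((1+u_c)\log(1+u_c)-u_c\big)\,dx .
\]
Since $\log m$ is bounded, $\Upsilon(u)$ is finite exactly when $H(u|m)$ is.

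\begin{proposition}\label{prop:lyap}
There is a constant $C_\Upsilon$ such that, for every admissible pair and every $t\in\R$,
\[
\Upsilon(f(t))\le\Upsilon(f(0))+J(f,q)+C_\Upsilon .
\]
\end{proposition}

In \cite{DCK24}, such an inequality is derived from a pointwise bound on the Hamiltonian evaluated at $d\Upsilon$. Here we bound this quantity only after integration in time, using the next lemma.

\begin{lemma}\label{lem:bony}
Every admissible pair satisfies
\[
\sum_{c,d}(v_c-v_d)^2\iint f_cf_d\le2\bar v+\bar v^2T .
\]
In particular, $\Lambda^f(E)\le C_*$ for a constant $C_*$ that does not depend on the pair.
\end{lemma}

\begin{proof}
Let $\varrho_k:=\sum_cv_c^kf_c$. By \eqref{eq:weak} and Assumption \ref{ass:coll}(b), we have $\partial_t\varrho_k+\partial_x\varrho_{k+1}=0$ for $k=0,1$. Let $\rho$ be a smooth probability density on $\T$, and choose $\xi$ with $\xi'=\rho-1$ and $|\xi|\le1$. The function
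\[
B(t):=\int_{\T^2}\big(\varrho_1(t,x)\varrho_0(t,y)-\varrho_0(t,x)\varrho_1(t,y)\big)\,\xi(x-y)\,dx\,dy
\]
satisfies $|B|\le\bar v$. The two conservation laws give
\[
B'(t)=\sum_{c,d}(v_c-v_d)^2\int_{\T^2}f_c(t,x)f_d(t,y)\big(\rho(x-y)-1\big)\,dx\,dy .
\]
Integrate over $[0,T]$, let $\rho$ run through an approximate identity, and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lyap}]
Free transport preserves $\Upsilon$, so we may assume $t\in[0,T]$. For $M>1$ let
\[
\Upsilon_M(u):=\frac12\sum_c\int_\T\int_0^{u_c(x)}\log\big((1+s)\wedge M\big)\,ds\,dx .
\]
Write $z_c:=1+f_c$ and $u_c:=z_c\wedge M$. The chain rule along characteristics, followed by \eqref{eq:young}, gives
\begin{equation}\label{eq:chain}
\Upsilon_M(f(t))-\Upsilon_M(f(0))=\sum_r\int_0^t\!\!\int_\T\frac{q_r}2\log\frac{u_{a'}u_{b'}}{u_au_b}\le J(f,q)+\sum_rK_r\iint X_r,
\end{equation}
where $X_r:=z_az_b\big(u_{a'}u_{b'}/(u_au_b)\big)^{1/2}$.

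We claim that $X_r\le W:=\max\{z_cz_d:v_c\ne v_d\}$. Exchanging $a'$ and $b'$ does not change $X_r$. By Assumption \ref{ass:coll} we may therefore suppose that $v_{a'}\ne v_a$ and $v_{b'}\ne v_b$. There are three cases.
\begin{itemize}
\item If $z_a,z_b\le M$, then $X_r^2\le(z_az_{a'})(z_bz_{b'})\le W^2$.
\item If $z_a,z_b>M$, then $X_r\le z_az_b\le W$.
\item If $z_a>M\ge z_b$, then $X_r^2=z_a^2z_bu_{a'}u_{b'}/M\le(z_az_b)(z_az_{a'})\le W^2$. The case $z_b>M\ge z_a$ is symmetric.
\end{itemize}
By Lemma \ref{lem:bony}, $\iint W$ is bounded independently of the pair. Letting $M\to\infty$ in \eqref{eq:chain} finishes the proof, by monotone convergence.
\end{proof}

\section{Local behavior along characteristics}\label{sec:local}

In this section and the next we fix a pair with $I(f,q)<\infty$. Constants $C$ may depend on this pair, but not on the small parameters $s$ and $\eta$.

For $s>0$ define
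\begin{equation}\label{eq:under}
\underline f_c(t,x):=\inf_{|u|\le s}f_c(t+u,x+v_cu).
\end{equation}
This is the part of the density that persists along the characteristic for a time $s$ in both directions.

\begin{proposition}\label{prop:short}
If $v_a\ne v_b$ and $0<s\le1/2$, then
\[
\int_\R\int_\T\big(f_af_b-\underline f_a\,\underline f_b\big)\,dx\,dt\le\frac C{\log(1/s)} .
\]
\end{proposition}

We first bound the mass that crosses a short piece of a characteristic.

\begin{lemma}\label{lem:cross}
If $v_a\ne v_b$ and $0<s\le1/2$, then for every $t\in\R$ and almost every $x$,
\[
\int_{-s}^sf_b(t+u,x+v_au)\,du\le\frac C{\log(1/s)} .
\]
\end{lemma}

\begin{proof}
Let $U\subseteq\T$ be an arc of length $s$. Splitting at the level $s^{-1/2}$ and using Proposition \ref{prop:lyap}, we find at all times and for all $c$
\begin{equation}\label{eq:mass}
\int_Uf_c\,dx\le s^{1/2}+\frac2{\log(1/s)}\int_\T f_c\log(1+f_c)\,dx\le\frac C{\log(1/s)} .
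\end{equation}
Now set
\begin{align*}
X(x)&:=\int_{-s}^s\sum_c(v_c-v_a)^2f_c(t+u,x+v_au)\,du,\\
Y_u(x)&:=\sum_c(v_c-v_a)f_c(t+u,x+v_au).
\end{align*}
For $\psi\in C^1(\T)$, the test function $G_c(t+u,x)=(v_c-v_a)\psi(x-v_au)$ has $\bn G=0$, by Assumption \ref{ass:coll}(b). Hence \eqref{eq:weak} gives $X'=Y_{-s}-Y_s$ in the sense of distributions. It follows that
\[
\operatorname*{ess\,sup}_UX\le\frac1s\int_UX\,dx+\int_U\big(|Y_s|+|Y_{-s}|\big)\,dx .
\]
By \eqref{eq:mass}, both terms are at most $C/\log(1/s)$. As $U$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
The integrand is at most $(f_a-\underline f_a)f_b+f_a(f_b-\underline f_b)$. By \eqref{eq:duhamel},
\[
(f_a-\underline f_a)(t,x)\le\int_{-s}^s|(\Gamma q)_a|(t+u,x+v_au)\,du .
\]
Therefore, by Fubini's theorem and Lemma \ref{lem:cross},
\[
\int_\R\!\int_\T(f_a-\underline f_a)f_b\le\iint|(\Gamma q)_a|(t,x)\int_{-s}^sf_b(t-u,x-v_au)\,du\,dx\,dt\le\frac{C\|q\|_1}{\log(1/s)} .
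\]
The other term is treated in the same way.
\end{proof}

\section{Approximation by regular pairs}\label{sec:approx}

\subsection{Averaging over a polygon}

Let
\[
\cZ:=\Big\{\sum_{c\in A}s_c\,(1,v_c):\ 0\le s_c\le1\Big\}\subseteq[0,n]\times\R .
\]
This polygon has positive area, since at least two velocities differ. For a locally integrable function $u$ on $\R\times\T$ define
\[
u^\eta(z):=\frac1{|\cZ|}\int_\cZ u(z-\eta\zeta)\,d\zeta .
\]
Then $u^\eta$ is continuous. As $\eta\downarrow0$ it converges to $u$, both locally in $L^1$ and almost everywhere. The shape of $\cZ$ is chosen for the following property.

\begin{lemma}\label{lem:product}
There is $C_0\ge1$ such that $(\hat\phi_a\hat\psi_b)^\eta\le C_0\,\hat\phi_a^\eta\,\hat\psi_b^\eta$ whenever $v_a\ne v_b$, $\phi,\psi\ge0$ and $\eta>0$.
\end{lemma}

\begin{proof}
Let $P_c(t,x):=x-v_ct$. For fixed $z$ we have $\hat\phi_a(z-\eta\zeta)=\alpha(P_a\zeta)$ and $\hat\psi_b(z-\eta\zeta)=\beta(P_b\zeta)$, with functions $\alpha,\beta\ge0$ on $\R$.

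Every point of $\cZ$ lies on a translate of the segment $[0,1]\cdot(1,v_a)$ that is contained in $\cZ$. Hence $\int_{P_a\cZ}\alpha\le\int_\cZ\alpha\circ P_a$, and likewise for $b$. The linear map $(P_a,P_b)$ has Jacobian $|v_a-v_b|$, so
\[
|v_a-v_b|\int_\cZ(\alpha\circ P_a)(\beta\circ P_b)\le\int_{P_a\cZ}\alpha\int_{P_b\cZ}\beta\le\int_\cZ\alpha\circ P_a\int_\cZ\beta\circ P_b .\qedhere
\]
\end{proof}

\subsection{The flux in the bad cells}

Fix $r\in R$, and write
\[
w:=K_rf_af_b,\qquad L:=\ell(q_r|w).
\]
Both functions are locally integrable on $\R\times\T$, by \eqref{eq:bilinear}, \eqref{eq:majorant} and $J(f,q)<\infty$. Moreover, $q_r=L=0$ almost everywhere on $\{w=0\}$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\ell(q_r^\eta|w^\eta)\le L^\eta .
\end{equation}
Define the \emph{bad set}
\[
S_\eta:=\big\{(t,x)\in[0,T]\times\T:\ w^\eta>2C_0K_rf_a^\eta f_b^\eta\big\},
\]
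and, for small $\eta$, the weight
\[
\eps=\eps(\eta):=\big(\log(1/\eta)\big)^{-2}\le\tfrac12 .
\]

\begin{lemma}\label{lem:bad}
As $\eta\downarrow0$, we have $\log(1/\eps)\int_{S_\eta}q_r^\eta\to0$.
\end{lemma}

\begin{proof}
Define $\underline f$ by \eqref{eq:under} with $s=n\eta$. Fix a point $z=(t,x)$. The cell $z-\eta\cZ$ lies in the time strip $[t-n\eta,t]$. Let $\phi_c(y)$ be the infimum of $f_c(u,y+v_cu)$ over $u\in[t-n\eta,t]$. On the strip we have $\underline f_c\le\hat\phi_c\le f_c$, so Lemma \ref{lem:product} gives
\[
(\underline f_a\,\underline f_b)^\eta(z)\le C_0f_a^\eta(z)f_b^\eta(z).
\]
On $S_\eta$ this implies $w^\eta\le2K_r(f_af_b-\underline f_a\,\underline f_b)^\eta$. By Proposition \ref{prop:short},
\[
\int_{S_\eta}w^\eta\le\frac C{\log(1/(n\eta))}\le C\eps^{1/2}.
\]
Apply \eqref{eq:young} with the exponent $\frac14\log(1/\eps)$, and then \eqref{eq:jensen}:
\[
\frac14\log(1/\eps)\int_{S_\eta}q_r^\eta\le\int_{S_\eta}L^\eta+\eps^{-1/4}\int_{S_\eta}w^\eta\le\iint|L^\eta-L|+\int_{S_\eta}L+C\eps^{1/4}.
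\]
The first and last terms on the right tend to $0$. Almost everywhere on $\{w>0\}$ we have $w^\eta/(K_rf_a^\eta f_b^\eta)\to1$, and hence $\one_{S_\eta}\to0$. On $\{w=0\}$ we have $L=0$. So the middle term tends to $0$ by dominated convergence.
\end{proof}

\subsection{The convex combination}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $F$ be the majorant \eqref{eq:majorant}, and set $Z:=\|F\|_1\ge1$ and $\sigma:=\hat F/Z$. The pair $(\sigma,0)$ is admissible. Dropping the index $\eta$, define on $[0,T]$
\[
g:=(1-\eps)f^\eta+\eps\sigma^\eta,\qquad p:=(1-\eps)q^\eta .
\]
Equation \eqref{eq:duhamel} holds for all real times, and is preserved by space-time translations and by averaging. So $(g,p)$ is admissible. It is regular, because it is continuous and $g\ge\eps/Z$. Since $f\in C(\R;L^1)$, we have $g\to f$ in $C([0,T];L^1)$. Also $p\to q$ in $L^1$, and both convergences hold almost everywhere.

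\textbf{The initial cost.}
The average $f^\eta(0)$ involves only times $t\le0$, when $f$ is freely transported. Thus $f_c^\eta(0)$ is an average of translates of $f_c(0)$, and Jensen's inequality gives
\[
\int_\T f_c^\eta(0)\log f_c^\eta(0)\le\int_\T f_c(0)\log f_c(0).
\]
As $\log m$ is bounded, it follows that $\limsup_\eta H(f^\eta(0)|m)\le H(f(0)|m)$. Next, $\sigma^\eta\le C/\eta$ because $F$ is integrable. By convexity,
\[
H(g(0)|m)\le(1-\eps)H(f^\eta(0)|m)+\eps\log(C/\eta),
\]
and the last term tends to $0$ by the choice of $\eps$. Together with lower semi-continuity, this gives $H(g(0)|m)\to H(f(0)|m)$.

\textbf{The dynamical cost.}
Fix $r$, let $w$, $L$ and $S_\eta$ be as above, and set $\tilde w:=K_rg_ag_b$. We have $\tilde w\le K_r\hat F_a^\eta\hat F_b^\eta$. Each $\hat F_c^\eta$ is constant along $c$-characteristics, and its value at time $0$ converges to $F_c$ in $L^1$. So the bound converges in $L^1$ by \eqref{eq:bilinear}, and therefore $\tilde w\to w$ in $L^1$.

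We next compare $w^\eta$ with $\tilde w$. Outside $S_\eta$, the inequality $g\ge f^\eta/2$ gives
\begin{equation}\label{eq:good}
w^\eta\le8C_0\,\tilde w .
\end{equation}
At every point, Lemma \ref{lem:product} and the inequality $g\ge\eps\hat F^\eta/Z$ give
\begin{equation}\label{eq:everywhere}
w^\eta\le K_r(\hat F_a\hat F_b)^\eta\le C_0K_r\hat F_a^\eta\hat F_b^\eta\le C_0Z^2\eps^{-2}\,\tilde w .
\end{equation}
Since $p_r\le q_r^\eta$,
\[
\ell(p_r|\tilde w)\le q_r^\eta\log^+\frac{q_r^\eta}{w^\eta}+q_r^\eta\log^+\frac{w^\eta}{\tilde w}+\tilde w .
\]
Where $w^\eta=0$ we have $q_r^\eta=0$, and the first two terms are read as $0$. By \eqref{eq:jensen}, the first term is at most $L^\eta+q_r^\eta$. For the second we use \eqref{eq:good} outside $S_\eta$ and \eqref{eq:everywhere} on $S_\eta$. This yields
\[
0\le\ell(p_r|\tilde w)\le U_\eta:=L^\eta+Cq_r^\eta+\tilde w+C\log(1/\eps)\,q_r^\eta\,\one_{S_\eta}.
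\]
By Lemma \ref{lem:bad}, $U_\eta$ converges in $L^1$ to $L+Cq_r+w$.

This limit vanishes on $\{w=0\}$, so the integral of $\ell(p_r|\tilde w)$ over that set tends to $0$. On $\{w>0\}$ we have $\ell(p_r|\tilde w)\to L$ almost everywhere, and dominated convergence applies. Hence $\iint\ell(p_r|\tilde w)\to\iint L$. Summing over $r$ gives $J(g,p)\to J(f,q)$.
\end{proof}

\section{Limits of particle trajectories}\label{sec:limits}

This section involves no probability. We show that a limit of trajectories is admissible as soon as its flux is absolutely continuous with respect to the limiting encounter measure.

\begin{proposition}\label{prop:closure}
Consider a sequence of trajectories with $N\to\infty$, and measures $\bar\Lambda^N\le\Lambda^N$ in $\cM(E)$. Suppose that
\[
\pi_0^N\to\mu,\qquad Q^N\to Q,\qquad\bar\Lambda^N\to\bar\Lambda,
\]
where $\mu$ has a density and $Q\ll\bar\Lambda$. Then there is an admissible pair $(f,q)$ with $f(0)=\mu$ such that $(\pi^N,Q^N)\to(f,q)$ in $\cX$ and $\Lambda^N\to\Lambda^f$.
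\end{proposition}

The limit is determined by $(\mu,Q)$, so we may pass to subsequences freely.

For continuous $\phi$, the quantity $\ip{\pi_t^N}{\hat\phi(t)}$ changes only at collisions. Since $h_N\to0$ and $Q^N(E)$ is bounded, we have, uniformly in $t$,
\begin{equation}\label{eq:micro}
\ip{\pi_t^N}{\hat\phi(t)}=\ip{\pi_0^N}\phi+\ip{Q^N}{\one_{[0,t]}\bn\hat\phi}+o(1).
\end{equation}
Define signed measures $\pi_t$ by requiring, for all bounded Borel functions $\phi$,
\begin{equation}\label{eq:macro}
\ip{\pi_t}{\hat\phi(t)}=\ip\mu\phi+\ip Q{\one_{[0,t]}\bn\hat\phi}.
\end{equation}
Then $\pi_t^N\to\pi_t$ for $t=T$ and for every time $t$ that $Q$ does not charge. The right-hand side of \eqref{eq:macro} is right-continuous in $t$, so every $\pi_t$ is a probability measure.

The proof of the proposition uses two lemmas.

\begin{lemma}\label{lem:ac}
Under the hypotheses of Proposition \ref{prop:closure}, there is $\Phi\in L^1(\T\times A)$ such that each $\pi_t$ has a density $f(t)\le\hat\Phi(t)$.
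\end{lemma}

\begin{proof}
Define $\nu^N\in\cM(\T\times A)$ by adding to $\pi_0^N$ a mass $1/N$ at $(x-v_ct,c)$ whenever a particle leaves a collision at time $t$ and position $x$ with label $c$. Its total mass is $1+2Q^N(E)$, so we may assume that $\nu^N\to\nu=(\nu_c)_{c\in A}$.

The image of $\pi_t^N$ under $(x,c)\mapsto(x-v_ct,c)$ is at most $\nu^N$. Passing to the limit and using right-continuity, we obtain
\begin{equation}\label{eq:dom}
\ip{\pi_t}{\hat\phi(t)}\le\ip\nu\phi\qquad\text{for all }t\text{ and all }\phi\ge0 .
\end{equation}

Fix $r$ and a non-negative $\chi\in C_c(\R\times\T)$. The same domination gives
\[
\ip{\Lambda_r^N}\chi\le\int_{\T^2}\Big(\int_\R\chi(t,y+v_at)\,V_N\big(y-z+(v_a-v_b)t\big)\,dt\Big)\nu_a^N(dy)\,\nu_b^N(dz).
\]
Let $X(y,z)$ be the discrete set of points where the lines $(t,y+v_at)$ and $(t,z+v_bt)$ meet. The inner integral converges, uniformly in $(y,z)$, to the continuous function $|v_a-v_b|^{-1}\sum_{\zeta\in X(y,z)}\chi(\zeta)$. Since $Q\ll\bar\Lambda$, we conclude that
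\begin{equation}\label{eq:crossing}
Q_r\ll\int_{\T^2}\sum_{\zeta\in X(y,z)}\delta_\zeta\ \nu_a(dy)\,\nu_b(dz).
\end{equation}

Let $\mathcal N\subseteq\T$ be a Borel set of Lebesgue measure zero that carries the singular parts of all $\nu_c$. Set $\psi_c(t,x):=\one_{\mathcal N}(x-v_ct)$. We claim that
\begin{equation}\label{eq:sign}
\bn_r\psi\le0\qquad Q_r\text{-almost everywhere}.
\end{equation}
If $\{v_a,v_b\}=\{v_{a'},v_{b'}\}$, then $\bn_r\psi=0$. Otherwise these two sets are disjoint.

In that case fix $z$. The times $t$ at which $\psi_{a'}+\psi_{b'}$ is positive at $(t,z+v_bt)$ form a Lebesgue null set. So do the corresponding points $y=z+(v_b-v_a)t$. As $\nu_a$ is absolutely continuous outside $\mathcal N$, \eqref{eq:crossing} shows that $\psi_{a'}+\psi_{b'}=0$ holds $Q_r$-almost everywhere on $\{\psi_a=0\}$. By symmetry the same is true on $\{\psi_b=0\}$. On the remaining set, $\psi_a+\psi_b=2$. This proves \eqref{eq:sign}.

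Now \eqref{eq:macro} gives $\ip{\pi_t}{\psi(t)}\le\mu(\mathcal N\times A)=0$. By \eqref{eq:dom}, the lemma holds with $\Phi$ the density of the absolutely continuous part of $\nu$.
\end{proof}

For the second lemma fix $r$ and $\chi\in C^1([0,T]\times\T)$. For a bounded function $\rho$ on $\T$ and $\delta>0$, write
\begin{align*}
\Lambda^N[\rho]&:=\int_0^T\frac1{N^2}\sum_{i,j}\one_{c_i=a,\,c_j=b}\,\chi(t,x_i)\,\rho(x_i-x_j)\,dt,\\
\kappa_N(\delta)&:=\sup_{t,x}\pi_t^N\big([x-\delta,x+\delta]\times A\big).
\end{align*}
The terms with $i=j$ vanish, because $a\ne b$.

\begin{lemma}\label{lem:replace}
Let $h_N\le\delta<1/2$, and let $\rho$ be a bounded probability density supported in $[-\delta,\delta]$. Then every trajectory satisfies
\[
\big|\Lambda^N[V_N]-\Lambda^N[\rho]\big|\le C\big(1+Q^N(E)\big)\,\kappa_N(\delta),
\]
where $C$ depends only on $\chi$, $T$ and the velocities.
\end{lemma}

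\begin{proof}
There is a Lipschitz function $\xi$ on $\T$ with $\xi'=V_N-\rho$ and $|\xi|\le\one_{[-\delta,\delta]}$. Consider
\[
B(t):=\frac1{N^2}\sum_{i,j}\one_{c_i=a,\,c_j=b}\,\chi(t,x_i)\,\xi(x_i-x_j).
\]
We have $|B|\le\|\chi\|_\infty\kappa_N(\delta)$. A collision changes at most two labels, and therefore changes $B$ by at most $4\|\chi\|_\infty\kappa_N(\delta)/N$. There are $NQ^N(E)$ collisions.

Between collisions, the part of $B'$ in which $\chi$ is differentiated is bounded by $C\kappa_N(\delta)$. The part in which $\xi$ is differentiated has time integral $(v_a-v_b)(\Lambda^N[V_N]-\Lambda^N[\rho])$. Writing $B(T)-B(0)$ as the sum of these contributions gives the claim, since $v_a\ne v_b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closure}]
Let $f$ and $\Phi$ be given by Lemma \ref{lem:ac}. For $\delta>0$, choose a finite $\delta$-dense set of times at which $\pi_t^N\to f(t)$. At these times the convergence is uniform over arcs, as the limit has no atoms. Since the speeds are bounded,
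\[
\limsup_N\kappa_N(\delta)\le\sum_c\sup_{|U|\le C\delta}\int_U\Phi_c\,dx,
\]
where $U$ runs over arcs. The right-hand side tends to $0$ as $\delta\downarrow0$.

Let $\rho_\delta$ be a standard mollifier supported in $[-\delta,\delta]$. By bounded convergence,
\[
\lim_N\Lambda^N[\rho_\delta]=\iint\chi\,f_a\,(\rho_\delta*f_b).
\]
As $\delta\downarrow0$, the function $f_a(\rho_\delta*f_b)$ converges almost everywhere to $f_af_b$. It is dominated by $\hat\Phi_a(\rho_\delta*\hat\Phi_b)$, which converges in $L^1$ by \eqref{eq:bilinear}. Lemma \ref{lem:replace} therefore gives $\Lambda^N[V_N]\to\iint\chi f_af_b$. As $r$ and $\chi\in C^1$ are arbitrary, $\Lambda^N\to\Lambda^f$.

It follows that $Q\ll\bar\Lambda\le\Lambda^f$, so $Q$ has a density $q$. Then \eqref{eq:macro} says that $(f,q)$ is admissible, with $f(0)=\mu$. Since $Q$ charges no single time, the right-hand side of \eqref{eq:micro} converges to that of \eqref{eq:macro} uniformly in $t$. Hence $\pi^N\to f$ uniformly on $[0,T]$.
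\end{proof}

\section{Proof of the large deviation principle}\label{sec:ldp}

\subsection{The upper bound}

We will also apply the next proposition to tilted systems. In it, we therefore allow $m$ to be any probability density and $K$ to be any continuous non-negative function on $E$. In \eqref{eq:rates}, $K_r$ is then evaluated at $(t,x_i)$.

\begin{proposition}\label{prop:extract}
Let $\alpha<\infty$, and let $\mathcal A_N$ be events such that
\[
\limsup_N\frac1N\log\PP_N(\mathcal A_N)\ge-\alpha .
\]
Then, along a subsequence, there are trajectories in $\mathcal A_N$ for which $(\pi^N,Q^N,\Lambda^N)$ converges to a triple $(f,q,\Lambda^f)$ with $I(f,q)\le\alpha$.
\end{proposition}

\begin{proof}
Let $C_*$ be as in Lemma \ref{lem:bony}. Let $\tau_N$ be the first time $t$ at which the mass of $\Lambda^N$ on $[0,t]$ reaches $C_*+1$, and put $\tau_N=T$ if there is none. Let $\bar Q^N$ and $\bar\Lambda^N$ be the restrictions of $Q^N$ and $\Lambda^N$ to $[0,\tau_N]$. The variable $Y_N:=(\pi_0^N,\bar Q^N,\bar\Lambda^N)$ takes values in
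\[
\mathcal Y:=\cP(\T\times A)\times\cM(E)\times\{\Lambda\in\cM(E):\Lambda(E)\le C_*+1\}.
\]
For continuous $\phi$ and $\psi$, define a continuous function on $\mathcal Y$ by
\[
\Theta_{\phi,\psi}(\mu,Q,\Lambda):=\ip\mu\phi-\log\ip m{e^\phi}+\ip Q\psi-\ip{K\Lambda}{e^\psi-1}.
\]
The exponential martingale of the collision process, stopped at $\tau_N$, gives $\mathbb E_N\,e^{N\Theta_{\phi,\psi}(Y_N)}=1$. By \eqref{eq:var}, the supremum of these functions is
\[
\bar I(\mu,Q,\Lambda):=H(\mu|m)+\Ent(Q|K\Lambda).
\]
Since $\Theta_{0,1}\ge Q(E)-C$ on $\mathcal Y$, the sequence $Y_N$ is exponentially tight and $\bar I$ has compact sublevel sets. By Chebyshev's inequality and a finite covering of compact sets, $Y_N$ satisfies the large deviation upper bound with rate $\bar I$; see \cite[Lemma 1.2.18 and the proof of Theorem 4.5.3]{DZ98}.

Let $\mathcal C_k$ be the closure of $\bigcup_{N\ge k}Y_N(\mathcal A_N)$. By this upper bound, the decreasing compact sets $\mathcal C_k\cap\{\bar I\le\alpha\}$ are non-empty. Let $(\mu,Q,\bar\Lambda)$ be a common point. It is the limit of $Y_N$ along some sequence of trajectories in $\mathcal A_N$ with $N\to\infty$. As $\bar I$ is finite at this point, $\mu$ has a density and $Q\ll\bar\Lambda$.

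Modify these trajectories by letting the particles move freely after $\tau_N$. The modified trajectories have flux $\bar Q^N$, and their encounter measures dominate $\bar\Lambda^N$. Proposition \ref{prop:closure} gives an admissible limit $(f,q)$ with $\bar\Lambda\le\Lambda^f$. By Lemma \ref{lem:bony}, $\bar\Lambda(E)\le C_*$.

Thus $\tau_N=T$ for large $N$ along the sequence, and no modification took place. Hence $(\pi^N,Q^N,\Lambda^N)\to(f,q,\Lambda^f)$ and $\bar\Lambda=\Lambda^f$. Finally, $I(f,q)=\bar I(\mu,Q,\bar\Lambda)\le\alpha$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:ldp}]
Suppose that the upper limit equals $-\alpha>-\infty$. Apply Proposition \ref{prop:extract} to $\mathcal A_N=\{(\pi^N,Q^N)\in\mathcal C\}$. The limit $(f,q)$ lies in the closed set $\mathcal C$, so $\inf_{\mathcal C}I\le\alpha$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:ldp}]
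By Theorem \ref{thm:approx}, the infimum of $I$ over $\mathcal O$ equals its infimum over the regular pairs in $\mathcal O$. Let $(g,p)\in\mathcal O$ be regular. The functions $k_r:=p_r/(g_ag_b)$ are continuous and non-negative. Let $\tilde\PP_N$ be the law of the system with initial density $g(0)$ and with $k$ in place of $K$.

We claim that
\begin{equation}\label{eq:lln}
(\pi^N,Q^N,\Lambda^N)\to(g,p,\Lambda^g)\qquad\text{in }\tilde\PP_N\text{-probability}.
\end{equation}
If not, apply Proposition \ref{prop:extract} to $\tilde\PP_N$, with $\alpha=0$ and with $\mathcal A_N$ the event that the triple lies outside a suitable neighbourhood of $(g,p,\Lambda^g)$. This produces an admissible pair $(f,q)\ne(g,p)$ with $f(0)=g(0)$ and $q_r=k_rf_af_b$, contradicting Lemma \ref{lem:unique}.

By Girsanov's formula for jump processes, $\tilde\PP_N\ll\PP_N$ and
\[
\Xi_N:=\frac1N\log\frac{d\tilde\PP_N}{d\PP_N}=\Big\langle\pi_0^N,\log\frac{g(0)}m\Big\rangle+\Big\langle Q^N,\log\frac kK\Big\rangle-\ip{\Lambda^N}{k-K}.
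\]
The first term converges in $\tilde\PP_N$-probability to $H(g(0)|m)$, by the law of large numbers. The last term converges by \eqref{eq:lln}. In the middle term, we bound $\log(k/K)$ from above by the continuous function $\log((k+\theta)/K)$, apply \eqref{eq:lln}, and let $\theta\downarrow0$. Altogether,
\[
\tilde\PP_N\big(\Xi_N\le I(g,p)+\delta\big)\to1\qquad\text{for every }\delta>0 .
\]
We also have
\[
\PP_N\big((\pi^N,Q^N)\in\mathcal O\big)\ge e^{-N(I(g,p)+\delta)}\,\tilde\PP_N\big((\pi^N,Q^N)\in\mathcal O,\ \Xi_N\le I(g,p)+\delta\big).
\]
The last probability tends to $1$. Letting $\delta\downarrow0$ and optimizing over $(g,p)$ gives the lower bound.
\end{proof}

\subsection{Compactness of the sublevel sets}

\begin{proof}[End of the proof of Theorem \ref{thm:ldp}]
Fix a metric on $\cX$, and let $I(f^j,q^j)\le\alpha$ for all $j$. Let $B_j$ be the open ball of radius $1/j$ around $(f^j,q^j)$. By the lower bound, there are $N_1<N_2<\cdots$ such that the events $\mathcal A_{N_j}:=\{(\pi^{N_j},Q^{N_j})\in B_j\}$ have probability at least $e^{-N_j(\alpha+1/j)}$. Set $\mathcal A_N:=\emptyset$ for all other $N$. By Proposition \ref{prop:extract}, a subsequence of $(f^j,q^j)$ converges to a pair of rate at most $\alpha$.
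\end{proof}

\appendix

\section{Uniqueness for the tilted equation}\label{app:unique}

\begin{lemma}\label{lem:unique}
Let $k$ be a bounded function on $E$. Let $(f,q)$ and $(g,p)$ be admissible pairs with $f(0)=g(0)$, $q_r=k_rf_af_b$ and $p_r=k_rg_ag_b$. Then the two pairs coincide.
\end{lemma}

\begin{proof}
Let $\Phi$ be the sum of the two majorants \eqref{eq:majorant}. Since $\Phi$ is integrable,
\[
\omega(\tau):=\max_{c,d:\,v_c\ne v_d}\ \sup_{s,y}\int_s^{s+\tau}\Phi_d\big(y+(v_c-v_d)t\big)\,dt
\]
tends to $0$ as $\tau\downarrow0$.

Suppose that $f(s)=g(s)$, and let $\Delta$ be the $L^1$ norm of $q-p$ over the time interval $[s,s+\tau]$. By \eqref{eq:duhamel}, on this interval $|f_c-g_c|\le\hat u_c$ for some $u_c$ with $\|u_c\|_1\le2\Delta$. Integrating along characteristics, we find
\[
\Delta\le\|k\|_\infty\sum_r\int_s^{s+\tau}\!\!\int_\T\big(\hat u_a\hat\Phi_b+\hat\Phi_a\hat u_b\big)\,dx\,dt\le4|R|\,\|k\|_\infty\,\omega(\tau)\,\Delta .
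\]
For small $\tau$, chosen independently of $s$, this forces $\Delta=0$. Finitely many such steps cover $[0,T]$.
\end{proof}

\end{document}
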